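\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newenvironment{steps}{\begin{enumerate}[label=\textsl{Step} \arabic*.,wide=13pt,itemsep=10pt]}{\end{enumerate}}

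\begin{document}
\title[Homology fiber bundles of surfaces of general type]{FAILURE OF HYPERBOLICITY FOR HOMOLOGY FIBER BUNDLES OF SURFACES OF GENERAL TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-isotrivial family of varieties of general type over $\bP^1$ has at least three singular fibers. We show that this theorem has no homological version, even for surfaces and with smooth total space. We construct families of surfaces of general type of maximal variation over $\Gm$ and $\Gm^2$, with smooth total space and normal crossing fibers, whose cohomology sheaves with $\bZ[\frac12]$-coefficients are all constant. We also obtain threefolds of general type of arbitrarily large volume, fibered over $\bP^1$ by surfaces with fixed invariants, whose fibers have constant rational cohomology outside two points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
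All varieties are defined over $\bC$, and cohomology with constant coefficients refers to the Euclidean topology.
\medskip

Smooth families of varieties of general type are hyperbolic. Over $\bP^1$, $\bA^1$, $\Gm$ or an elliptic curve, such a family is birationally isotrivial. This was proved in increasing generality in \cite{Bea81,Mig95,Kov96,Kov00,VZ01}. Viehweg and Zuo showed moreover that a surjection onto $\bP^1$ from a projective manifold of non-negative Kodaira dimension has at least three singular fibers \cite{VZ01}. In any dimension, the base of a smooth family of maximal variation is of log general type \cite{CP19,PS17}. On the quantitative side, the degree of a family over a curve is bounded in terms of the genus, the number of singular fibers and the invariants of the general fiber, see \cite{Ara71,BV00,KL10}.

These theorems restrict families in which the topology of the fibers does not change. Park made this point of view precise by extending hyperbolicity to Whitney equisingular families with Gorenstein rational singularities \cite{Par22}. In this article we study families in which only the homology of the fibers is required not to change. We use the following notion.

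\begin{definition}[Homology fiber bundles, cf. \cite{FK12}]
Let $R$ be a subring of $\bQ$. A proper morphism $f:U\to B$ is an \textit{$R$-homology fiber bundle} if the sheaf $R^if_*R$ is locally constant for every $i$.
\end{definition}

The hyperbolicity and boundedness problems then take the following form.

\begin{ques}\label{ques}
Let $f:U\to B$ be a flat projective morphism of smooth quasi-projective varieties whose general fiber $F$ is a surface of general type. Suppose that $f$ is a $\bQ$-homology fiber bundle.
\begin{enumerate}
\item If $f$ has maximal variation, is $B$ of log general type?
\item If $B$ is a rational curve and a smooth compactification $X$ of $U$ has $\kappa(X)\geq0$, does $B$ have at least three punctures?
\item If $B$ is a curve, is $\vol(K_X)$ bounded in terms of $B$ and the Betti numbers of $F$?
\end{enumerate}
\end{ques}

We have not seen the question in print in this form, and we know of no earlier answer to it. Surfaces are the first case of interest. Indeed, when a smooth surface is fibered by curves of genus at least two, every singular fiber is detected by its Euler number \cite[III.11]{BHPV}.

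Two lines of earlier work are close to Question \ref{ques}. Fern\'andez de Bobadilla and Koll\'ar conjectured that a $\bZ$-homology fiber bundle between manifolds is smooth \cite{FK12}, and a statement of this kind would reduce the question to the theorems above. Non-smooth homology fiber bundles were recently constructed by Corr\^ea and Koll\'ar \cite{CK26}, and we claim no novelty for their mere existence. Our problem is global, since every degeneration over the whole base has to be invisible in homology. In the other direction, the topology of a \textit{projective} threefold is known to restrict its birational geometry strongly. Its Betti numbers bound its volume \cite{CT18}, and the cohomology of its finite \'etale covers decides whether it has a one-form without zeros \cite{HS21}.

We answer all three parts of Question \ref{ques} in the negative. Our first result concerns part (1).

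\begin{thm}\label{main1}
Let $B=\Gm$ or $B=\Gm^2$. Then there is a smooth variety $U$ with a flat projective morphism $f:U\to B$ such that
\begin{enumerate}
\item the sheaves $R^if_*\bZ[\frac12]$ are constant and free, of ranks $1,0,8,0,1$ for $i=0,\dots,4$,
\item every fiber is either a smooth minimal surface of general type with $p_g=q=0$ and $K^2=2$, or a reduced irreducible surface with normal crossings, and
\item each birational class contains only finitely many smooth fibers.
\end{enumerate}
In particular, $f$ is a $\bQ$-homology fiber bundle of maximal variation.
\end{thm}

The next theorem settles parts (2) and (3).

\begin{thm}\label{main2}
There are a constant $c>0$ and smooth projective threefolds $X_N$, $N\geq1$, with morphisms $f_N:X_N\to\bP^1$, such that
\begin{itemize}
\item over $\bP^1\setminus\{0,\infty\}$, the morphism $f_N$ has properties (1)--(3) of Theorem \ref{main1}, and
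\item $\vol(K_{X_N})\geq cN$ for all large $N$. In particular, these $X_N$ are of general type.
\end{itemize}
\end{thm}

Over a complete curve the picture is the opposite. We record this for comparison. Up to the value of the constant, it can also be deduced from \cite{CT18}. We write $b(F)$ for the sum of the Betti numbers of $F$.

\begin{prop}\label{compact}
Let $X$ be a smooth projective threefold, and let $f:X\to B$ be a $\bQ$-homology fiber bundle over a smooth projective curve of genus $g$, whose general fiber $F$ is a surface of general type. If $g\geq1$, then $\vol(K_X)\leq144(g-1)b(F)$. If $g\leq1$, then $f$ is birationally isotrivial.
\end{prop}

Thus a non-isotrivial family of surfaces of general type over $\bP^1$ with smooth total space must fail to be a $\bQ$-homology fiber bundle over at least one point, and two points are enough. We do not decide whether one point is enough, nor whether $\bZ[\frac12]$ can be replaced by $\bZ$ in Theorem \ref{main1}.
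\medskip

\paragraph{\textbf{Sketch of proofs}}
For Theorem \ref{main1} we begin with a family $\cC\to B$ of hyperelliptic curves of genus three with an action of $(\bZ/2)^3$. Over a torus it degenerates in only one way, namely to two rational curves meeting in four points. We let a group $G$ of order $16$, half of whose elements exchange the factors, act on $W=\cC\times_B\cC$. The quotients of the smooth fibers are numerical Campedelli surfaces with six nodes. They are among the mixed quasi-\'etale surfaces of Frapporti \cite{Fra13}.

A singular fiber of $W$ has four components, and it contains sixteen points at which $W$ has an ordinary double point transversally. The group $G$ is transitive on both sets. A computation with characters shows that the $G$-invariant cohomology of such a fiber differs from that of a smooth fiber only by the loss of one class of degree two. A small resolution of the double points makes the total space smooth and restores exactly one invariant class of degree two.

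This resolution has to be projective and $G$-equivariant. We obtain it by blowing up a union of four graphs, which is $G$-invariant and has exactly one branch through each double point. Blowing up graphs to resolve a fiber product projectively is a device of Schoen \cite{Sch88}. We then divide by $G$ and resolve the six nodes of each fiber. Ten global classes restrict to a basis of the cohomology of every fiber, which proves the theorem.

For Theorem \ref{main2} we show, by stable reduction of $\cC$, that the total space over $\Gm$ is of log general type. After a base change $u\mapsto u^N$, the boundary is at most $\frac1N$ times the pullback of two fibers. Hence the canonical volume grows at least linearly in $N$.

\section{Preliminaries}

\subsection{Notation}
We put $\Lambda=\bZ[\frac12]$. For a morphism $Y\to B$ and a point $t\in B$, the fiber over $t$ is $Y_t$. A surface has \textit{normal crossings} if it is analytically locally a union of coordinate planes in $\bC^3$; its components need not be smooth. For singularities of pairs we follow \cite{KM98}, and for the variation $\operatorname{Var}(f)$ of a family we follow \cite{Kol87}.

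\subsection{Cohomology with $\Lambda$-coefficients}
Let $G$ be a finite $2$-group. Its order is a unit of $\Lambda$, so taking $G$-invariants is exact on $\Lambda[G]$-modules. If $G$ acts on a quasi-projective scheme $Y$, then pullback identifies $H^*(Y/G,\Lambda)$ with $H^*(Y,\Lambda)^G$. If $G$ is elementary abelian, then every $\Lambda[G]$-module $M$ is the direct sum of its eigenspaces $M_\chi$ for the characters $\chi:G\to\{\pm1\}$.

\begin{lem}\label{basis}
Let $f:U\to B$ be proper. Suppose that finitely many homogeneous classes in $H^*(U,\Lambda)$ restrict to a basis of $H^*(U_t,\Lambda)$ for every $t\in B$. Then each $R^if_*\Lambda$ is a constant free sheaf.
\end{lem}

\begin{proof}
The classes of degree $i$ define a map from a constant free sheaf to $R^if_*\Lambda$. By proper base change it is bijective on stalks.
\end{proof}

\begin{lem}\label{contraction}
Let $\pi:Y'\to Y$ be a morphism of projective schemes which is equivariant for a finite $2$-group $G$. Suppose that
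\begin{itemize}
\item $P\subset Y$ is a finite invariant set, with orbits $P_1,\dots,P_r$,
\item $\pi$ is an isomorphism over $Y\setminus P$, and its fibers over $P$ are copies of $\bP^1$, and
\item $e_1,\dots,e_r\in H^2(Y',\Lambda)^G$ are classes such that the degree of $e_j$ on the fibers over $P_k$ is a unit of $\Lambda$ if $j=k$, and zero otherwise.
\end{itemize}
Then $\pi^*$ and the $e_j$ give an isomorphism $H^*(Y,\Lambda)^G\oplus\Lambda^r\cong H^*(Y',\Lambda)^G$.
\end{lem}

\begin{proof}
The Leray spectral sequence of $\pi$ reduces to an exact sequence
$$\cdots\to H^i(Y,\Lambda)\to H^i(Y',\Lambda)\to\bigoplus_{x\in P}\widetilde H^i(\pi^{-1}(x),\Lambda)\to H^{i+1}(Y,\Lambda)\to\cdots.$$
Take invariants. The third term vanishes for $i\neq2$. For $i=2$ it becomes $\Lambda^r$, and the images of the $e_j$ form a basis of it.
\end{proof}

\subsection{Results from birational geometry}
The following known theorems are used only in Section \ref{threefolds}.

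\begin{thm}[\cite{Ara71}]\label{arakelov}
Let $\oC\to B$ be a non-isotrivial family of stable curves over a smooth projective curve, with smooth general fiber. Then $\omega_{\oC/B}$ is nef and has positive self-intersection.
\end{thm}

\begin{thm}[\cite{Mor82,Miy87}]\label{mori}
Let $X$ be a smooth projective threefold of general type.
\begin{enumerate}
\item If $K_X$ is not nef, then there is an extremal contraction of a ray spanned by a rational curve. It either contracts a prime divisor to a point, or is the blow-up of a smooth projective threefold along a smooth curve.
\item If $K_X$ is nef, then $K_X^3\leq3K_X\cdot c_2(X)=-72\chi(\cO_X)$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Kol87}]\label{kollar}
Let $f:X\to B$ be a surjective morphism of smooth projective varieties whose general fiber $F$ is connected and of general type. If $\kappa(B)\geq0$, then $\kappa(X)\geq\dim F+\operatorname{Var}(f)$.
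\end{thm}

\section{Curves of genus three and their squares}
In this section we define the family $W\to B$ and the group $G$, and we compute the invariant cohomology of the fibers.

\subsection{The family of curves}
\begin{definition}[Admissible triples]
Let $B$ be a smooth quasi-projective variety, and let $\lambda,\mu$ be invertible regular functions on $B$. Put
$$\delta=\big(4-(\lambda+\mu)^2\big)\big(4-(\lambda-\mu)^2\big)=(\lambda^2-\mu^2)^2-8(\lambda^2+\mu^2)+16.$$
We call $(B,\lambda,\mu)$ \textit{admissible} if $d\delta\neq0$ at every zero of $\delta$.
\end{definition}

Fix an admissible triple. The polynomial
$$Q(w)=w^2-4+\lambda^2(w+2)-\mu^2(w-2)$$
has discriminant $\delta$, and $Q(2)=4\lambda^2$, $Q(-2)=4\mu^2$. Let $\cC$ be the double cover of $\bP^1\times B$ given by
\begin{equation}\label{curve}
y^2=z^4\,Q(z^2+z^{-2})=p(z)^2-\frac{\delta}{4}z^4,\qquad p(z)=z^4+\frac{\lambda^2-\mu^2}{2}z^2+1.
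\end{equation}
Near $z=\infty$ we use the coordinates $1/z$ and $y/z^4$. The involutions
$$a(z,y)=(-z,y),\qquad b(z,y)=(1/z,\,y/z^4),\qquad h(z,y)=(z,-y)$$
generate a group $H\cong(\bZ/2)^3$ acting on $\cC$ over $B$. The group $H/\langle h\rangle$ acts on the $z$-line with quotient map $w=z^2+z^{-2}$, which is branched over $w=\infty,2,-2$.

\begin{lem}\label{curves}
The family $\cC\to B$ has the following properties.
\begin{enumerate}
\item If $\delta(t)\neq0$, then $\cC_t$ is a smooth curve of genus three.
\item If $\delta(t)=0$, then $\cC_t$ consists of two smooth rational curves meeting in four nodes. The involutions $a,b$ preserve the components and $h$ exchanges them. The nodes are fixed by $h$ and permuted simply transitively by $H/\langle h\rangle$.
\item Near a node of a fiber, $\cC$ is analytically isomorphic over $B$ to $\{\xi\eta=\delta\}\subset\bC^2\times B$.
\item The fixed locus of each of $a$, $b$, $ab$ consists of four sections. These twelve sections are disjoint and avoid the nodes. The involutions $ah$, $bh$, $abh$ have no fixed points.
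\end{enumerate}
\end{lem}

\begin{proof}
The roots of $Q$ are different from $\infty,2,-2$. So each of them has four distinct preimages on the $z$-line, forming a free orbit of $H/\langle h\rangle$. If $\delta(t)\neq0$, this gives eight simple branch points, which proves (1). If $\delta(t)=0$, then the components are $y=\pm p(z)$, and they meet over the four simple roots of $p$. Since $p(-z)=p(z)$ and $p(1/z)=p(z)/z^4$, we get (2). For (3), take $\xi=2(p-y)/z^2$ and $\eta=2(p+y)/z^2$.

On the $z$-line, the fixed points of $a$, $b$, $ab$ are $\{0,\infty\}$, $\{\pm1\}$, $\{\pm i\}$ respectively. Over $0$ we have $y=\pm1$, over $\infty$ we have $y/z^4=\pm1$, over $\pm1$ we have $y=\pm2\lambda$, and over $\pm i$ we have $y=\pm2\mu$. These points are fixed by the respective involutions. None of them is fixed by $h$, because $\lambda\mu\neq0$. This proves (4).
\end{proof}

We name four characters of $H$ by their values on $(a,b,h)$:
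$$\alpha=(1,-1,-1),\quad\beta=(-1,1,-1),\quad\beta'=(-1,-1,-1),\quad\varepsilon=(1,1,-1).$$

\begin{lem}\label{characters}
The nonzero eigenspaces of $H^1(\cC_t,\Lambda)$ belong to $\alpha,\beta,\beta'$. Each is free of rank two if $\delta(t)\neq0$, and of rank one if $\delta(t)=0$. The module $H^2(\cC_t,\Lambda)$ is trivial of rank one if $\delta(t)\neq0$, and is the sum of the trivial character and $\varepsilon$ if $\delta(t)=0$.
\end{lem}

\begin{proof}
On a smooth fiber the forms $z\,dz/y$, $(1-z^2)dz/y$, $(1+z^2)dz/y$ have characters $\alpha,\beta,\beta'$. Together with their conjugates they form a basis of $H^1(\cC_t,\bC)$.

On a singular fiber, $H^1$ is the first cohomology of the dual graph. Orient its four edges from one vertex to the other. Then $h$ acts on $1$-cochains by $-1$, and $\langle a,b\rangle$ acts by the regular representation. The coboundaries are the constant cochains. The quotient is therefore $\alpha\oplus\beta\oplus\beta'$. In both cases $H^2$ is the permutation module on the components.
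\end{proof}

\subsection{The group action on the fiber square}
Put $\tau=bh$, and define an automorphism $\varphi$ of $H$ by
$$\varphi(a)=a,\qquad\varphi(b)=ab,\qquad\varphi(h)=ah.$$
Then
\begin{equation}\label{phi}
\varphi^2=\mathrm{id},\qquad\varphi(\tau)=\tau,\qquad g\varphi(g)\in\{1,a\}\ \text{ for all }g\in H.
\end{equation}
On $W=\cC\times_B\cC$ consider the group $G_0=\{(g,\varphi(g))\mid g\in H\}$ and the automorphism
$$\sigma(x,x')=(x',\tau x).$$
We have $\sigma^2=(\tau,\tau)\in G_0$ and $\sigma(g,\varphi(g))\sigma^{-1}=(\varphi(g),g)\in G_0$. Hence $G=G_0\cup\sigma G_0$ is a group of order $16$.

\begin{lem}\label{action}
The action of $G$ has the following properties.
\begin{enumerate}
\item It is free outside $48$ disjoint sections, which lie in the smooth locus of $W\to B$. The stabilizer of a point of such a section has order two and acts by $-1$ on the tangent space of the fiber.
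\item It is transitive on the components of every fiber.
\item If $\delta(t)=0$, it is simply transitive on the set of $16$ points $(n,n')\in W_t$ such that $n$ and $n'$ are nodes.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{curves}(4), the elements $(h,ah)$, $(ah,h)$, $(bh,bh)$, $(abh,abh)$ have no fixed points. The other nontrivial elements of $G_0$ are $(a,a)$, $(b,ab)$, $(ab,b)$. Each fixes $16$ sections and acts there by $-1$ on both factors of the tangent space. These sections are all disjoint.

An element of $\sigma G_0$ has the form $(x,x')\mapsto(\varphi(g)x',\tau gx)$. If it fixes $(x,x')$, then $x$ is fixed by $\tau g\varphi(g)$. By \eqref{phi} this element is $bh$ or $abh$, so that is impossible. This proves (1).

On a singular fiber $\tau$ exchanges the two components of $\cC_t$, so $\sigma$ permutes the four components of $W_t$ cyclically. This gives (2). By (1), $G$ acts freely on the $16$ pairs of nodes, and (3) follows.
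\end{proof}

\subsection{Invariant cohomology}
Let $k\in H^2(W,\Lambda)^G$ be the first Chern class of $\omega_{W/B}=\pr_1^*\omega_{\cC/B}\otimes\pr_2^*\omega_{\cC/B}$. We denote pullbacks and restrictions of a class by the same letter.

\begin{lem}\label{invariants}
If $\delta(t)=0$, then $1,k,k^2$ is a basis of $H^*(W_t,\Lambda)^G$. If $\delta(t)\neq0$, then $H^*(W_t,\Lambda)^G$ is the direct sum of the free module on $1,k,k^2$ and a free module of rank one in degree two.
\end{lem}

\begin{proof}
Put $M=H^*(\cC_t,\Lambda)$. It is free, so $H^*(W_t,\Lambda)=M\otimes M$. The summand $M_\chi\otimes M_{\chi'}$ is $G_0$-invariant exactly when $\chi=\chi'\circ\varphi$. The characters $1,\alpha,\varepsilon$ are trivial on $a$, so they are fixed by $\varphi$. The characters $\beta\circ\varphi$ and $\beta'\circ\varphi$ are nontrivial and take the value $1$ on $h$. By Lemma \ref{characters} they do not occur in $M$. Therefore
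$$(M\otimes M)^{G_0}=(M_1\otimes M_1)\oplus(M_\alpha\otimes M_\alpha)\oplus(M_\varepsilon\otimes M_\varepsilon).$$
For homogeneous $m,m'\in M_\chi$ we have
$$\sigma^*(m\otimes m')=(-1)^{\deg m\deg m'}\chi(\tau)\,m'\otimes m.$$
We take $\sigma$-invariants in each summand.
\begin{itemize}
\item The module $M_1$ has basis $1,\theta$, where $\theta$ has degree one on each component. The invariants have basis $1\otimes1$, $\theta\otimes1+1\otimes\theta$, $\theta\otimes\theta$. Since $c_1(\omega_{\cC_t})$ is $4\theta$ or $2\theta$, these classes are $1,k,k^2$ up to units.
\item The module $M_\alpha$ lies in degree one and $\alpha(\tau)=1$. The invariants are the antisymmetric tensors. They have rank one if $\delta(t)\neq0$ and vanish if $\delta(t)=0$.
\item The module $M_\varepsilon$ has rank at most one and lies in degree two, and $\varepsilon(\tau)=-1$. There are no nonzero invariants.\qedhere
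\end{itemize}
\end{proof}

\section{Homology fiber bundles over tori}
We keep the admissible triple $(B,\lambda,\mu)$ and the notation of the previous section.

\subsection{An equivariant small resolution}
For $g\in H$ let $\Gamma_g=\{(x,gx)\}\subset W$ be its graph. Let $A=\langle a,\tau\rangle=\{1,a,bh,abh\}$, and let
$$\Gamma=\bigcup_{g\in A}\Gamma_g$$
with its reduced structure. Let $\pi:\tW\to W$ be the blow-up of $\Gamma$, and let $\gamma\in H^2(\tW,\Lambda)$ be the class of the Cartier divisor $\pi^{-1}(\Gamma)$.

\begin{lem}\label{small}
The action of $G$ lifts to $\tW$ and fixes $\gamma$. The variety $\tW$ is smooth, and its fibers over $B$ are reduced surfaces with normal crossings. The morphism $\pi$ is an isomorphism away from the pairs of nodes. Over a pair of nodes its fiber is a $\bP^1$ on which $\gamma$ has degree $-1$.
\end{lem}

\begin{proof}
\begin{steps}
\item The element $(g',\varphi(g'))$ maps $\Gamma_g$ onto $\Gamma_{gg'\varphi(g')}$, and $\sigma$ maps $\Gamma_g$ onto $\Gamma_{g\tau}$. By \eqref{phi}, $\Gamma$ is $G$-invariant. This proves the first assertion.

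\item Consider a point $(x,x')\in W$ such that at most one of $x,x'$ is a node. There $W$ is either smooth over $B$, or locally equal to $\{\xi\eta=\delta\}\times\bC$. By admissibility, $\delta$ is part of a coordinate system on $B$ near any of its zeros. So $W$ is smooth at $(x,x')$ and the fiber has normal crossings. The divisor $\Gamma$ is Cartier there, so $\pi$ is an isomorphism near this point.

\item Let $(n,n')$ be a pair of nodes. The group $A$ maps isomorphically onto $H/\langle h\rangle$. By Lemma \ref{curves}(2), there is exactly one $g\in A$ with $gn=n'$. Thus $\Gamma=\Gamma_g$ near $(n,n')$. Take the coordinates $\xi,\eta$ of Lemma \ref{curves}(3) at $n$, and transport them by $g$ to coordinates $\xi',\eta'$ at $n'$. Locally we then have
$$W=\{\xi\eta=\xi'\eta'\}\times\bC^{\dim B-1},\qquad\delta=\xi\eta,\qquad\Gamma=\{\xi=\xi',\ \eta=\eta'\},$$
where the last factor of $W$ gives the other coordinates of $B$. On $W$,
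$$[\xi-\xi':\eta'-\eta]=[\xi':\eta]=[\xi:\eta'].$$
The blow-up is the closure of the graph of this rational map to $\bP^1$. It is covered by two smooth charts:
\begin{align*}
\xi'&=s\eta,&\xi&=s\eta',&\delta&=s\,\eta\,\eta',\\
\eta&=s'\xi',&\eta'&=s'\xi,&\delta&=s'\xi\,\xi'.
\end{align*}
So the fiber over $B$ is reduced with normal crossings, and $\pi^{-1}(n,n')=\bP^1$. The ideal of $\pi^{-1}(\Gamma)$ is the pullback of $\cO_{\bP^1}(1)$, hence $\gamma$ has degree $-1$ on this curve.\qedhere
\end{steps}
\end{proof}

\begin{lem}\label{four classes}
For every $t\in B$, the classes $1,k,\gamma,k^2$ form a basis of $H^*(\tW_t,\Lambda)^G$.
\end{lem}

\begin{proof}
Suppose that $\delta(t)=0$. By Lemmas \ref{action}(3) and \ref{small}, we can apply Lemma \ref{contraction} to $\tW_t\to W_t$ with $r=1$ and $e_1=\gamma$. The claim then follows from Lemma \ref{invariants}.

Suppose that $\delta(t)\neq0$, so that $\tW_t=\cC_t\times\cC_t$. By Lemma \ref{invariants}, it is enough to show that $k,\gamma$ is a basis of $H^2(\tW_t,\Lambda)^G$, which is free of rank two. On this surface $k^2=32$, $k\cdot\Gamma_g=8$ and $\Gamma_g^2=-4$. For distinct $g,g'\in A$, the number $\Gamma_g\cdot\Gamma_{g'}$ counts the fixed points of $gg'$. It is $4$ if $gg'=a$, and $0$ otherwise. Thus $k\cdot\gamma=32$ and $\gamma^2=0$. The Gram determinant of $k,\gamma$ is $-2^{10}$, a unit of $\Lambda$. The intersection form takes values in $\Lambda$, so $k,\gamma$ is a basis.
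\end{proof}

\subsection{Proof of Theorem \ref{main1}}
We first prove a statement for an arbitrary admissible triple.

\begin{thm}\label{general}
Let $(B,\lambda,\mu)$ be admissible. Then $W/G$ has a projective crepant resolution $U$ such that $f:U\to B$ is flat and has properties (1) and (2) of Theorem \ref{main1}. If $(\lambda,\mu):B\to\Gm^2$ has finite fibers, then $f$ has property (3) as well.
\end{thm}

\begin{proof}
\begin{steps}
\item We construct $U$. Let $V=\tW/G$, which is projective over $B$. The $48$ sections of Lemma \ref{action}(1) lie where $\pi$ is an isomorphism, and they form six orbits. Outside them $G$ acts freely on the smooth variety $\tW$. So $V$ is smooth outside six disjoint sections, and along these it is analytically $(\bC^2/\{\pm1\})\times B$.

Let $U\to V$ be the blow-up of the six sections, with exceptional divisors $E_1,\dots,E_6$. Then $U$ is smooth, and $f$ is smooth along the $E_j$. Each $E_j$ meets each fiber in a $(-2)$-curve. All fibers of $f$ have dimension two, so $f$ is flat. The morphism $U\to V$ is crepant, $\pi$ is small, and $G$ acts freely in codimension one. Hence $U\to W/G$ is crepant.

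\item We prove (1). The invariant classes $k,\gamma$ descend to $V$. By Lemma \ref{four classes}, the classes $1,k,\gamma,k^2$ restrict to a basis of $H^*(V_t,\Lambda)$ for every $t$. Apply Lemma \ref{contraction} to $U_t\to V_t$, with the trivial group and $e_j=[E_j]$. We find that
$$1,\quad k,\ \gamma,\ [E_1],\dots,[E_6],\quad k^2$$
restrict to a basis of $H^*(U_t,\Lambda)$ for every $t$. Lemma \ref{basis} gives (1).

\item We prove (2). If $\delta(t)\neq0$, then $V_t=(\cC_t\times\cC_t)/G$ has six nodes and an ample canonical divisor of self-intersection $32/16=2$. So $U_t$ is a minimal surface of general type with canonical model $V_t$. By Step 2, $b_1(U_t)=0$ and $H^2(U_t,\bQ)$ is spanned by divisor classes. Hence $p_g=q=0$.

If $\delta(t)=0$, then $U_t$ is smooth along the $E_j$ and is locally isomorphic to $\tW_t$ elsewhere. By Lemma \ref{small}, it is reduced with normal crossings. The components of $\tW_t$ are the strict transforms of those of $W_t$. So $U_t$ is irreducible by Lemma \ref{action}(2).

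\item We prove (3). Fix a birational class of surfaces of general type, with canonical model $S$. If a smooth fiber $U_t$ belongs to this class, then $\cC_t\times\cC_t$ is a cover of $S$ of degree $16$ which is \'etale over the smooth locus. The fundamental group of that locus is finitely generated, so there are finitely many such covers. An isomorphism $\cC_t\times\cC_t\cong\cC_{t'}\times\cC_{t'}$ gives a non-constant map $\cC_t\to\cC_{t'}$, which is an isomorphism because both curves have genus three. So $\cC_t$ lies in finitely many isomorphism classes.

A curve of genus three has finitely many $H$-actions. The action determines the coordinate $w$ on $\cC_t/H$, since the fixed points of $a,b,ab$ lie over $w=\infty,2,-2$. It also determines the monic polynomial $Q$, whose roots are the images of the fixed points of $h$. Finally, $Q$ determines $\lambda(t)^2$ and $\mu(t)^2$. So there are finitely many possibilities for $(\lambda(t),\mu(t))$, and hence for $t$.\qedhere
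\end{steps}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $B=\Gm^2$, let $\lambda,\mu$ be the coordinates. The divisor of $\delta$ is the sum of the four lines $\lambda\pm\mu=\pm2$. Two of these lines can meet only where $\lambda\mu=0$, so the triple is admissible. For $B=\Gm$ with coordinate $v$, take $\lambda=\mu=v^m$ with any $m\geq1$. Then $\delta=16(1-v^{2m})$ has simple zeros, so this triple is also admissible. In both cases $(\lambda,\mu)$ has finite fibers, and Theorem \ref{general} applies.
\end{proof}

\begin{remark}
Take products of these families with one another and with fixed curves of genus two. By the K\"unneth formula, for all $r\geq1$ and $n\geq2\lceil r/2\rceil$ we obtain a $\Lambda$-homology fiber bundle over $\Gm^r$ with smooth total space and maximal variation, whose general fiber is an $n$-fold of general type.
\end{remark}

\section{Threefolds fibered over a curve}\label{threefolds}

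\subsection{Proof of Theorem \ref{main2}}
We use the families over $\Gm$ with $\lambda=\mu=v^m$. For them, \eqref{curve} reads
$$y^2=(z^4-1)^2+4v^{2m}z^4.$$

\begin{proof}[Proof of Theorem \ref{main2}]
\begin{steps}
\item We first compactify $W/G$. By Lemma \ref{curves}, all fibers of $\cC\to\Gm$ are stable. By the stable reduction theorem \cite{DM69}, we can fix $m$ so that $\cC$ extends to a family of stable curves $\oC\to\bP^1$. The action of $H$ extends by uniqueness of stable models. Hence $G$ acts on $\oW=\oC\times_{\bP^1}\oC$.

The family $\oC$ has both smooth and singular fibers, so it is not isotrivial. By Theorem \ref{arakelov}, the divisor
$$K_{\oW}+\oW_0+\oW_\infty\sim K_{\oW/\bP^1}=\pr_1^*K_{\oC/\bP^1}+\pr_2^*K_{\oC/\bP^1}$$
is nef, and its cube is $24K_{\oC/\bP^1}^2>0$. Near a point over $0$, each factor of $\oW$ is either smooth over the base or of the form $\xi\eta=v^l$. So $\oW$ is analytically locally a normal toric variety, and $\oW_0$ is a reduced invariant divisor. The same holds over $\infty$. Thus $(\oW,\oW_0+\oW_\infty)$ is lc.

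Let $Y=\oW/G$, and let $\Delta$ be the reduced preimage of $\{0,\infty\}$ in $Y$. The quotient map is \'etale in codimension one outside $\Delta$, so the pullback of $K_Y+\Delta$ is $K_{\oW}+\oW_0+\oW_\infty$. Therefore $K_Y+\Delta$ is nef and big, and $(Y,\Delta)$ is lc by \cite[Proposition 5.20]{KM98}.

\item Let $U\to W/G=Y\setminus\Delta$ be the crepant resolution of Theorem \ref{general}. Extend it to a morphism $\nu:X_1\to Y$ from a smooth projective threefold such that $D_1=X_1\setminus U$ is a simple normal crossing divisor. The divisor $K_{X_1}+D_1-\nu^*(K_Y+\Delta)$ is supported on $D_1$. Its coefficients there are log discrepancies of $(Y,\Delta)$, so it is effective. Hence $K_{X_1}+D_1$ is big. Let $f_1:X_1\to\bP^1$ be the induced morphism, and put $P=f_1^*(0+\infty)$.

\item Let $U_N\to\Gm$ be the pullback of $U\to\Gm$ by the finite \'etale map $v=u^N$. Then $U_N$ is smooth, and properties (1)--(3) are preserved. Choose a smooth projective compactification $X_N$ of $U_N$, with simple normal crossing boundary $D_N$, on which the two projections extend to morphisms $f_N:X_N\to\bP^1$ and $\rho:X_N\to X_1$. The degree of $\rho$ is $N$. Since $U_N$ is proper over $\Gm$, the divisor $D_N$ is the reduced preimage of $\{0,\infty\}$. Therefore
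$$D_N\leq f_N^*(0+\infty)=\frac1N\rho^*P.$$
Logarithmic forms pull back to logarithmic forms, so $K_{X_N}+D_N-\rho^*(K_{X_1}+D_1)$ is linearly equivalent to an effective divisor. Combining these two facts, we get
$$\vol(K_{X_N})\geq N\vol\Big(K_{X_1}+D_1-\frac1NP\Big).$$
The volume is continuous, so we can take $c=\frac12\vol(K_{X_1}+D_1)>0$.\qedhere
\end{steps}
\end{proof}

\subsection{Proof of Proposition \ref{compact}}
The point is that no fiber is reducible, so the minimal model stays smooth.

\begin{proof}[Proof of Proposition \ref{compact}]
\begin{steps}
\item Suppose that $g\geq1$. For the inequality we may assume that $X$ is of general type. Since $R^4f_*\bQ$ is locally constant of rank one, every fiber is irreducible.

If $K_X$ is not nef, take the contraction of Theorem \ref{mori}(1). It is a contraction over $B$, because $B$ is not rational. A prime divisor contracted to a point would be the support of a whole fiber. It would then be nef, which is impossible for an exceptional divisor. So the target is a smooth projective threefold over $B$, again with irreducible fibers. Repeating this, we reach a smooth minimal model. By Theorem \ref{mori}(2),
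$$\vol(K_X)\leq-72\chi(\cO_X)\leq72\,b(X).$$

\item The curve $B$ has a cell decomposition with $2g+2$ cells, and the sheaves $R^if_*\bQ$ are local systems. The Leray spectral sequence gives $b(X)\leq(2g+2)b(F)$. Apply this and Step 1 to the pullback of $f$ by a connected \'etale cover of $B$ of degree $n$. We obtain
$$n\vol(K_X)\leq72\big(n(2g-2)+4\big)b(F).$$
Letting $n\to\infty$ proves the inequality.

\item If $g=1$, then $X$ is not of general type by Step 2, and Theorem \ref{kollar} gives $\operatorname{Var}(f)=0$. If $g=0$, pull $f$ back by a double cover of $B$ branched at four points over which $f$ is smooth. The new total space is smooth, the new base has genus one, and the new family is a $\bQ$-homology fiber bundle with the same variation. So $\operatorname{Var}(f)=0$ in this case too.\qedhere
\end{steps}
\end{proof}

\end{document}
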